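\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\Aff{\mathbb{A}}
\newcommand\FF{\mathbb{F}}
\newcommand\ma{\mathcal{A}}
\newcommand\mo{\mathcal{O}}
\newcommand\Wr{\operatorname{Wr}}
\newcommand\Fl{\operatorname{Fl}}
\newcommand\Gr{\operatorname{Gr}}
\newcommand\spec{\operatorname{Spec}}
\newcommand\sll{\operatorname{sl}}
\newcommand\bs{\boldsymbol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Critical points and iterated integrals]
{Critical points of master functions, Schubert calculus and iterated integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{BMV}, Belkale, Mukhin and Varchenko proved that the correspondence
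between flags of polynomials with prescribed ramification and critical points
of $\sll_{N+1}$ master functions is an isomorphism of schemes. We give a short
proof by writing the inverse morphism as an iterated integral, over an
arbitrary $\C$-algebra. One integration by parts shows that the integrals are
rational. The Schubert conditions come from choosing the constants of
integration.
\end{abstract}
\maketitle

\section*{Introduction}

Mukhin and Varchenko \cite{MV1} used Wronskians to match two kinds of objects:
\begin{enumerate}
\item critical points of $\sll_{N+1}$ master functions, up to permutation of
coordinates;
\item sufficiently general flags $E_1\subset\dots\subset E_{N+1}\subset\C[x]$
with given exponents at points $z_1,\dots,z_n,\infty$.
\end{enumerate}
A master function is built from monic polynomials $T_1,\dots,T_N$ with roots
among the $z_s$, and from integers $l_1,\dots,l_N\geq0$. It is the function
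\[
\Phi(\bs t)=\prod_{i=1}^N\ \Bigl(\,\prod_{j}T_i(t^{(i)}_j)^{-1}\,
\prod_{j<k}(t^{(i)}_j-t^{(i)}_k)^2\,
\prod_{j,k}(t^{(i)}_j-t^{(i+1)}_k)^{-1}\Bigr)
\]
of variables $t^{(i)}_j$, $1\le j\le l_i$, where $l_{N+1}=0$. Its critical
point equations are the Bethe ansatz equations of the Gaudin model. The spaces
$E_{N+1}$ in (2) are the points of an intersection of Schubert cells.

Belkale, Mukhin and Varchenko showed that this matching is an isomorphism of
schemes \cite[Theorems 1.7 and 3.2]{BMV}. Multiplicities of critical loci are
therefore equal to multiplicities in Schubert calculus. The result was later
used in \cite{MTV} to compare the Bethe algebra with the algebra of functions
on the critical set. Here we prove both theorems of \cite{BMV} by one short
argument, which occupies Section \ref{sec:proof}.

The proof in \cite{BMV} has two halves. The first extends the Wronskian map to
a projective morphism and shows that it is a closed embedding, using modules
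over local rings and Krull's intersection theorem. The second lifts points over
local rings by the reproduction procedure of \cite{MV1}. This passes through a
series of auxiliary critical points, each of which must be chosen generic and
checked to satisfy the equations. Two further inductions then compute the
Wronskians and the exponents of the resulting flag.

We write down the inverse instead. If $W_i$ is to be the Wronskian of $E_i$,
then $E_i$ must be spanned by $u_1,\dots,u_i$, where
\[
u_j=W_1\int\omega_1\int\omega_2\cdots\int\omega_{j-1},
\qquad \omega_i=\frac{W_{i-1}W_{i+1}}{W_i^2},
\]
and each integral sign applies to everything on its right. One integration by
parts shows that the $u_j$ are polynomials. The constants of integration do not
affect the flag. If they are normalized at a point $z$, finite or not, then the
$u_j$ visibly have the required exponents at $z$. This works over any
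$\C$-algebra, so we need no embedding criterion, no local algebra and no
generic choices.

The ingredients have a history. The formula for $u_j$, and the factorization of
a differential operator behind it, go back to Frobenius and P\'olya; see
\cite[Part VII, Problem 62]{PS}, and \cite{R} for a short proof of the
factorization. Scherbak \cite[Section 2.4]{S} used this formula for the
correspondence of sets over $\C$. Frenkel \cite{Fr} studied that correspondence
through Miura opers. In \cite[Lemma 4.1]{MV2} it is observed, over $\C$ and for
quasi-polynomials, that the successive integrands have no residues even without
genericity. Our Lemma \ref{integrate} is a form of that observation valid over
any ring. Its proof is a step of Hermite's reduction, and it merges
\cite[Lemma A.1]{BMV} with the product rule computation in the proof of
\cite[Theorem 2.5]{BMV}. Our contribution is to see that these integrals alone
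give the whole isomorphism of schemes. No result of the papers named in this
paragraph is assumed.

\subsection*{Notation}
Throughout, $A$ is a nonzero commutative $\C$-algebra, $A^*$ is its group of
units, and $X(A)$ is the set of $A$-points of a scheme $X$. Intersections are
scheme-theoretic. We write $A_d[x]$ for the polynomials of degree at most $d$.
A monic polynomial has leading coefficient $1$. Two polynomials are
\emph{coprime} if they generate the unit ideal of $A[x]$. The Wronskian is
$\Wr(v_1,\dots,v_i)=\det(v_j^{(k-1)})$, so that $\Wr(f,g)=fg'-f'g$.

\section{Statement of the main result}

\subsection{Exponents}
For $z\in\C$ put $\xi=x-z$ and $A_z=A((\xi))$, and list the powers of $\xi$ in
increasing order. For $z=\infty$ put $\xi=x$ and $A_\infty=A((\xi^{-1}))$, and
list them in decreasing order. In both cases $(\xi^m)'=m\xi^{m-1}$, and the
series with zero derivative are the elements of $A$. We say that $f\in A_z$
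\emph{has exponent $e$ at $z$} if
\[
f=a\,\xi^e+\text{later terms},\qquad a\in A^*.
\]
Such a series is invertible, and exponents add under multiplication.

Suppose that polynomials $v_1,\dots,v_i$ have distinct exponents
$m_1,\dots,m_i$ at $z$. Then
\begin{equation}\label{vdm}
\Wr(v_1,\dots,v_i)\ \text{ has exponent }\ m_1+\dots+m_i-\tbinom i2\
\text{ at } z.
\end{equation}
This follows by multilinearity from the Vandermonde formula
\[
\Wr(\xi^{m_1},\dots,\xi^{m_i})
=\xi^{m_1+\dots+m_i-\binom i2}\prod_{j<k}(m_k-m_j).
\]

\subsection{Flags of polynomials}\label{data}
Fix $d\ge N$ and distinct $z_1,\dots,z_n\in\C$, and let
$Z=\{z_1,\dots,z_n,\infty\}$. For each $z\in Z$ fix distinct integers
\[
e_1(z),\dots,e_{N+1}(z)\in\{0,\dots,d\},
\]
in increasing order if $z\ne\infty$ and in any order if $z=\infty$. Put
$k_i(z)=e_1(z)+\dots+e_i(z)-\binom i2$ and $K_0=1$, and define
\begin{gather*}
K_i=\prod_{s=1}^n(x-z_s)^{k_i(z_s)},\qquad l_i=k_i(\infty)-\deg K_i
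\qquad(1\le i\le N+1),\\
T_i=\frac{K_{i-1}K_{i+1}}{K_i^2}
=\prod_{s=1}^n(x-z_s)^{e_{i+1}(z_s)-e_i(z_s)-1}\qquad(1\le i\le N).
\end{gather*}
We assume that $l_{N+1}=0$.

Let $\FF$ be the variety of flags
$E_\bullet=(E_1\subset\dots\subset E_{N+1})$ in $\C_d[x]$ with $\dim E_i=i$.
Its $A$-points are chains of direct summands of $A_d[x]$ of ranks
$1,\dots,N+1$. A \emph{basis of $E_\bullet$} is a sequence $u_1,\dots,u_{N+1}$
whose first $i$ terms form a basis of $E_i$, for every $i$.

For $z\in Z$ let $C(z)\subset\FF$ be the Schubert cell whose $A$-points are the
flags having a basis with exponents $e_1(z),\dots,e_{N+1}(z)$ at $z$, in this
order. These cells are recalled in the appendix. Set
\[
X=\bigcap_{z\in Z}C(z).
\]

\begin{lemma}\label{wronskians}
Every $E_\bullet\in X(A)$ has a basis such that
\[
\Wr(u_1,\dots,u_i)=K_i\,y_i,\qquad i=1,\dots,N+1,
\]
where $y_i$ is monic of degree $l_i$ and all $y_i(z_s)$ are units. The $y_i$
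depend only on $E_\bullet$. Moreover, $K_i$ divides the Wronskian of any $i$
elements of $E_{N+1}$.
\end{lemma}

\begin{proof}
A change of basis of the flag multiplies $\Wr(u_1,\dots,u_i)$ by an element of
$A^*$. By \eqref{vdm}, this Wronskian therefore has exponent $k_i(z)$ at every
$z\in Z$. Rescaling $u_1,u_2,\dots$ in turn makes the Wronskians monic, which
gives the first two claims. For the last, expand the $i$ elements in a basis
with exponents $e_j(z_s)$. Apply \eqref{vdm}, and recall that
$e_1(z_s),\dots,e_i(z_s)$ are the $i$ smallest of these exponents.
\end{proof}

In particular $y_{N+1}=1$, and we also set $y_0=1$. Let $\Fl^o\subset X$ be the
open subscheme on which $y_i$ and $y_{i+1}$ are coprime for all $i$.

\subsection{The isomorphism}
Consider the affine space of tuples $\bs y=(y_1,\dots,y_N)$ of monic
polynomials of degrees $l_1,\dots,l_N$. (If some $l_i$ is negative, there are
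no tuples and $X$ is empty.) Let $R^o$ be the open subscheme on which every
$y_i(z_s)$ is a unit and every $y_i$ is coprime to $y_i'$ and to $y_{i+1}$. Let
$\ma\subset R^o$ be the closed subscheme given by the conditions
\begin{equation}\label{bethe}
y_i\ \text{ divides }\ \Wr(y_i',\,T_i\,y_{i-1}\,y_{i+1}),\qquad i=1,\dots,N.
\end{equation}
Since $y_i$ is monic, coprimality means that a resultant is a unit, and
divisibility means that a remainder vanishes. So these descriptions apply word
for word to $A$-points.

\begin{theorem}[\cite{BMV}]\label{main}
The rule $E_\bullet\mapsto(y_1,\dots,y_N)$ defines an isomorphism of schemes
$\Theta:\Fl^o\to\ma$.
\end{theorem}

\begin{remark}
The data in \cite{BMV} are ramification sequences $(a_j(z))$ and a permutation
$w$. They correspond to
\[
e_i(z_s)=i-1+a_{N+2-i}(z_s),\qquad e_i(\infty)=c_{w(i)},
\]
where $c_1>\dots>c_{N+1}$ are the numbers $d-N-1+j-a_j(\infty)$. The equality
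$l_{N+1}=0$ says that the codimensions of the Schubert conditions add up to the
dimension of the Grassmannian. Our $X$, $\Fl^o$, $\ma$ are the schemes $U_w$,
$\Fl^o_w$, $\ma_w$ of \cite{BMV}; see the appendix. Thus Theorem \ref{main} is
\cite[Theorem 3.2]{BMV}, and for $w=1$ it is \cite[Theorem 1.7]{BMV}.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Fix $A$ and a tuple $\bs y$ of monic polynomials of degrees $l_i$, such that
all $y_i(z_s)$ are units and each $y_i$ is coprime to $y_{i+1}$. The
construction in Lemma \ref{wronskians} is natural in $A$. By Yoneda's lemma it
is therefore enough to prove the following.

\medskip
{\it At most one flag in $X(A)$ gives rise to $\bs y$, and such a flag exists
if and only if $\bs y\in\ma(A)$.}
\medskip

Put
\[
W_i=K_i\,y_i,\qquad
\omega_i=\frac{W_{i-1}W_{i+1}}{W_i^2}=\frac{T_i\,y_{i-1}\,y_{i+1}}{y_i^2},
\qquad B=A[x][W_1^{-1},\dots,W_{N+1}^{-1}].
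\]
At each $z\in Z$ the polynomial $W_i$ has exponent $k_i(z)$. Hence $B$ is a
subring of $A_z$, and
\begin{equation}\label{expomega}
\omega_i\ \text{ has exponent }\ e_{i+1}(z)-e_i(z)-1\ \text{ at } z.
\end{equation}

\subsection{The Wronskians determine the flag}
Define $A$-linear operators $L_1,\dots,L_{N+1}$ on $B$ by
\[
L_1v=v/W_1,\qquad L_{i+1}v=(L_iv)'/\omega_i .
\]
They depend only on $\bs y$.

\begin{lemma}\label{factor}
Let $u_1,\dots,u_{N+1}\in B$. Then $\Wr(u_1,\dots,u_i)=W_i$ for all $i$ if and
only if $L_iu_i=1$ for all $i$. In that case
\begin{align}
L_iv&=\Wr(u_1,\dots,u_{i-1},v)/W_i\qquad(v\in B),\label{Lw}\\
Au_1+\dots+Au_i&=\{v\in B\ |\ (L_iv)'=0\}.\label{kernel}
\end{align}
\end{lemma}

\begin{proof}
The differential operator $L_k$ has order $k-1$ and leading coefficient
$W_{k-1}/W_k$. Row operations therefore give
\[
\det(L_kv_j)_{k,j\le i}=\Wr(v_1,\dots,v_i)/W_i .
\]
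Suppose that $L_ju_j=1$ for all $j<i$. Then $L_ku_j=0$ for such $j$ and all
$k>j$. So for the sequence $u_1,\dots,u_{i-1},v$ the matrix is triangular, with
diagonal $1,\dots,1,L_iv$. This gives \eqref{Lw}. Taking $v=u_i$ proves the
equivalence, by induction on $i$.

In \eqref{kernel}, the inclusion $\subset$ holds because $L_iu_j\in\{0,1\}$ for
$j\le i$. Conversely, if $(L_iv)'=0$, then $L_iv=c\in A$ and $L_i(v-cu_i)=0$.
For $i=1$ this says $v=cu_1$. For $i>1$ it says $(L_{i-1}(v-cu_i))'=0$, and
induction applies.
\end{proof}

By \eqref{kernel}, at most one flag gives rise to $\bs y$.

\subsection{From a flag to the equations}
Suppose that $E_\bullet\in X(A)$ gives rise to $\bs y$, and take a basis as in
Lemma \ref{wronskians}. Let $1\le i\le N$. By \eqref{Lw} and the last claim of
Lemma \ref{wronskians}, we have $L_iu_{i+1}=q/y_i$ for a polynomial $q$. Since
$L_{i+1}u_{i+1}=1$, the derivative of $q/y_i$ is $\omega_i$. That is,
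\[
y_i\,q'-y_i'\,q=T_i\,y_{i-1}\,y_{i+1}.
\]
The right side is coprime to $y_i$, hence so is $y_i'$. Condition \eqref{bethe}
follows from the identity
\[
\Wr(y_i',\,y_iq'-y_i'q)=y_i\,(y_i'q''-y_i''q').
\]
Thus $\bs y\in\ma(A)$.

\subsection{Integration by parts}
From now on let $\bs y\in\ma(A)$. For $1\le i\le N+1$ put
\[
M_i=\{\,g\in y_i^{-1}A[x]\ \ |\ \ g'\in y_{i-1}\,y_i^{-2}A[x]\,\}.
\]
This is an $A$-submodule of $B$ containing the constants.

\begin{lemma}\label{integrate}
If $1\le i\le N$ and $g\in M_{i+1}$, then $\omega_i\,g$ has a primitive in
$M_i$.
\end{lemma}

\begin{proof}
Write $y=y_i$ and $F=T_iy_{i-1}y_{i+1}$. Then $\omega_ig=Fg/y^2$, and $Fg$ is a
polynomial divisible by $y_{i-1}$. So it is enough to find a primitive in
$y^{-1}A[x]$.

A class modulo $y^2$ has a well-defined derivative modulo $y$, obeying the
product and quotient rules. Since $y'$ and $y_{i+1}$ are invertible modulo
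$y^2$, the fractions $F/y'$ and $g$ define classes modulo $y^2$. Both have
derivative zero modulo $y$: the first by \eqref{bethe}, the second because
$g\in M_{i+1}$. The same is then true of their product. If $H\in A[x]$
represents the product, then
\[
Fg\equiv Hy'\pmod{y^2},\qquad H'\equiv0\pmod y .
\]
Therefore
\[
\omega_i\,g+\Bigl(\frac Hy\Bigr)'=\frac{Fg-Hy'}{y^2}+\frac{H'}{y}
\]
is a polynomial. Write it as $P'$ with $P\in A[x]$. Then $P-H/y$ is the
required primitive.
\end{proof}

\subsection{From the equations to a flag}\label{inverse}
Fix $z\in Z$ and $1\le j\le N+1$. Starting from $g_j=1\in M_j$, use Lemma
\ref{integrate} to find $g_{j-1},\dots,g_1$ with
\[
g_i\in M_i,\qquad g_i'=\omega_i\,g_{i+1}.
\]
At each step choose the constant of integration so that the expansion of $g_i$
in $A_z$ has no constant term.

Then $g_i$ has exponent $e_j(z)-e_i(z)$ at $z$. Indeed, this holds for $i=j$.
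If it holds for $i+1$, then $g_i'$ has exponent $e_j(z)-e_i(z)-1$ by
\eqref{expomega}, and termwise integration gives the claim for $i$.

Put $u^z_j=W_1g_1$. This is a polynomial, since $g_1\in M_1$, and it has
exponent $e_j(z)$ at $z$. By construction $L_iu^z_j=g_i$ for $i\le j$, so
$L_ju^z_j=1$. By Lemma \ref{factor}, we have $\Wr(u^z_1,\dots,u^z_i)=W_i$, and
the modules
\[
E_i=Au^z_1+\dots+Au^z_i
\]
do not depend on $z$.

The polynomials $u^\infty_j$ have distinct degrees at most $d$ and invertible
leading coefficients. Together with the monomials of the remaining degrees they
form a basis of $A_d[x]$. Hence $E_\bullet\in\FF(A)$. For each $z\in Z$, the
basis $u^z_1,\dots,u^z_{N+1}$ shows that $E_\bullet\in C(z)(A)$. So $E_\bullet$
lies in $X(A)$ and gives rise to $\bs y$. This proves Theorem \ref{main}.\qed

\section{Critical points and multiplicities}\label{sec:mult}

For completeness we derive the consequences of Theorem \ref{main} that were
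obtained in \cite{BMV}, along the same lines as there.

\subsection{The critical scheme}
Let $\Gamma$ send $\bs t=(t^{(i)}_j)$ to the tuple
$y_i=\prod_j(x-t^{(i)}_j)$, and put $\tilde R^o=\Gamma^{-1}(R^o)$. The map
$\Gamma:\tilde R^o\to R^o$ is an \'etale Galois covering, whose group $\Sigma$
permutes the roots of each $y_i$. The function $\Phi$ is invertible on
$\tilde R^o$. Let $\tilde\ma\subset\tilde R^o$ be the subscheme defined by its
partial derivatives.

\begin{lemma}\label{critical}
We have $\tilde\ma=\Gamma^{-1}(\ma)$.
\end{lemma}

\begin{proof}
Put $F_i=T_iy_{i-1}y_{i+1}$. The differences of the roots of $y_i$ are units,
so \eqref{bethe} holds if and only if $\Wr(y_i',F_i)$ vanishes at each root
$t=t^{(i)}_j$. There
\[
\frac{\Wr(y_i',F_i)}{y_i'\,F_i}(t)=\frac{F_i'(t)}{F_i(t)}
-\sum_{k\ne j}\frac2{t-t^{(i)}_k}
=-\frac{\partial\log\Phi}{\partial t^{(i)}_j},
\]
and the denominator on the left is a unit.
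\end{proof}

\begin{remark}
Every master function that has a critical point comes from data as in Section
\ref{data}. Given the $T_i$ and $l_i$, put $l_0=l_{N+1}=0$ and
\[
e_i(z_s)=i-1+\sum_{j<i}\operatorname{ord}_{z_s}T_j,\qquad
e_i(\infty)=i-1+l_i-l_{i-1}+\sum_{j<i}\deg T_j .
\]
Apply the construction of Section \ref{inverse} to the critical point, with
$z=\infty$. A derivative never has exponent $-1$, so the induction there shows
that $e_i(\infty)\ne e_j(\infty)$ for $i<j$. Also
$e_j(\infty)=\deg u^\infty_j\ge0$. It remains to take $d$ large.
\end{remark}

\subsection{Multiplicities}
Let $\Omega(z)\subset\Gr(N+1,\C_d[x])$ be the Schubert cell of subspaces with
exponents $e_1(z),\dots,e_{N+1}(z)$ at $z$, and let
$\Omega=\bigcap_{z\in Z}\Omega(z)$. The scheme $\Omega$ is finite and equals
the intersection of the closures of the $\Omega(z)$; see \cite[Section 2]{EH}.
Put $m(V)=\dim_\C\mo_{\Omega,V}$. The \emph{geometric multiplicity} of an
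irreducible component of a scheme is the length of the local ring at its
generic point.

\begin{corollary}\label{mult}
Let $\bs t$ be a critical point, $E_\bullet=\Theta^{-1}(\Gamma(\bs t))$ and
$V=E_{N+1}$. Exactly one irreducible component of $\tilde\ma$ contains $\bs t$,
and its geometric multiplicity is $m(V)$. The same holds for $\ma$ at
$\Gamma(\bs t)$.
\end{corollary}

\begin{proof}
By the appendix, $\Fl^o$ is open in $\Omega\times\Aff^r$ for some $r$. By
Theorem \ref{main} and Lemma \ref{critical}, both $\ma$ and $\tilde\ma$ are
therefore flat over $\Omega$ with smooth fibers. In particular their connected
components are irreducible. At the generic point of a component over $V$, a
composition series of $\mo_{\Omega,V}$ pulls back to a composition series of
the local ring.
\end{proof}

\begin{corollary}
Let $e_1(\infty)>\dots>e_{N+1}(\infty)$. Then the intersection number of the
Schubert varieties $\overline{\Omega(z)}$, $z\in Z$, is the sum of the
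geometric multiplicities of the components of $\ma$. Equivalently, it is the
number of $\Sigma$-orbits of components of $\tilde\ma$, counted with
multiplicity.
\end{corollary}

\begin{proof}
The Schubert varieties meet properly, and only at their smooth points. So their
intersection number is $\sum_Vm(V)$, by \cite[Proposition 7.1]{F1}. The fiber
of $\Fl^o$ over $V$ is open in $\Aff^r$. By Corollary \ref{mult} it remains to
show that this fiber is not empty.

We use the dimension count of \cite{MV1}. The fiber of $X$ over $V$ is an
intersection of open cells in the flag variety of $V$, hence dense in it. For
$t\notin Z$ the Wronskian of $V$ does not vanish at $t$. So for $i<N$ the
conditions $\Wr(E_i)(t)=0$ and $\Wr(E_{i+1})(t)=0$ define two distinct Schubert
divisors, which meet in codimension two. As $t$ varies, these intersections
sweep out a set that is not dense.
\end{proof}

\noindent{\bf Example.}
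We compute the inverse map for the example in \cite[Section 3]{BMV}. Take $N=1$
and $d=3$, with exponents $(0,2)$ at the cube roots of unity and $(1,3)$ at
$\infty$. Then $T_1=x^3-1$ and $y=y_1=x+\epsilon$. Condition \eqref{bethe} says
that $y$ divides $3x^2$, so $\ma=\spec\C[\epsilon]/(\epsilon^2)$. Over this
ring $\omega_1=y-3\epsilon-y^{-2}$, and
\[
u_1=x+\epsilon,\qquad
u_2=y\,\Bigl(\frac{y^2}2-3\epsilon y+\frac1y\Bigr)
=\frac{x^3-3\epsilon x^2+2}{2}.
\]
These polynomials describe the double point of $\Omega$ at the span of $x$ and
$x^3+2$.

\appendix
\section{Schubert cells}

We recall the standard echelon coordinates on Schubert cells; see
\cite[Sections 9.4 and 10.2]{F2}. Fix $z\in Z$ and write $e_i=e_i(z)$. The cell
$C(z)$ is the affine space of sequences
\[
u_i=\xi^{e_i}+\sum_m b_{im}\,\xi^m,\qquad i=1,\dots,N+1,
\]
where $0\le m\le d$, the monomial $\xi^m$ is later than $\xi^{e_i}$, and
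$m\notin\{e_1,\dots,e_{i-1}\}$. Over any $A$, a basis with exponents $e_i$ is
brought to this form by rescaling $u_i$ and subtracting multiples of the $u_j$
with $j<i$, earliest leading monomial first. This gives the description of
$C(z)(A)$ used in Section \ref{data}.

Likewise, $\Omega(z)$ is the affine space of sequences $v_1,\dots,v_{N+1}$ of
the same form in which $m$ avoids all the $e_j$. A point of $C(z)$ over a point
of $\Omega(z)$ is written uniquely as $u_i=v_i+\sum_j\lambda_{ij}v_j$. The sum
is over those $j>i$ for which $\xi^{e_j}$ is later than $\xi^{e_i}$. Hence
$C(z)\cong\Omega(z)\times\Aff^{r(z)}$, where $r(z)$ is the number of such pairs
$(i,j)$.

For $z\ne\infty$ all pairs $i<j$ occur, so $C(z)$ is the open cell of the flag
bundle over $\Omega(z)$. Consequently $X$ is an open subscheme of
\[
\Omega\times_{\Omega(\infty)}C(\infty)\ \cong\ \Omega\times\Aff^{r},
\qquad r=r(\infty).
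\]
It is the open subscheme on which the flag lies in the open cell at each $z_s$.
This is the scheme $U_w$ of \cite[Section 3]{BMV}.

\end{document}
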